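\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,url}
\usepackage[margin = 2.5cm]{geometry}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\newtheorem*{example}{Example}

\newcommand{\s}{{\mathfrak S}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\G}{{\mathcal G}}
\DeclareMathOperator{\Cat}{Cat}

\title{On the approximability of the interchange distance of tanglegrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nearest neighbor interchange (NNI) distance between two phylogenetic trees depends only on the tanglegram that they form. It has been known since 1996 how to approximate this distance within a factor $\log n+O(1)$. We show that this is optimal up to a constant factor, unless the correlation of two random graphs of constant average degree can be detected in polynomial time throughout the region where that is conjectured to be hard. Under the same hypothesis, no polynomial-time algorithm separates a uniformly random tanglegram, whose distance has order $n\log n$, from the tanglegrams of distance $O(n)$. We also determine word length in Thompson's group $V$, up to constant factors, in terms of the NNI distance, and obtain the same threshold for $V$.
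\end{abstract}

\maketitle

\section{Introduction}

A tanglegram of size $n$ is a pair of rooted binary trees on the same $n$ leaves, considered up to renaming the leaves. Billey, Konvalinka and Matsen \cite{BKM} found an exact formula for the number of tanglegrams, its asymptotics, and a uniform sampler. Konvalinka and Wagner \cite{KW} then described the shape of a random tanglegram. One motivation for this work is that the rearrangement distances used to compare phylogenetic trees are functions of the tanglegram \cite{BKM,MBKK}.

The oldest of these is the \emph{nearest neighbor interchange distance}, or NNI distance, of Robinson \cite{Rob}. It is the least number $d(T,S)$ of moves of the kind shown in Figure~\ref{fig:nni} that turn $T$ into $S$. Smith and Waterman asked in 1980 for an efficient way to compute it \cite{SW}. Li, Tromp and Zhang \cite{LTZ} gave a polynomial-time approximation with ratio $\log n+O(1)$. DasGupta, He, Jiang, Li, Tromp and Zhang proved that exact computation is NP-hard, and asked whether a constant ratio is possible or the logarithmic ratio is the best one \cite{DG,Enc}. We know of no published lower bound on the ratio that grows with $n$.

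\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}[scale=.7]
\draw (0,0)--(1,2)--(2,0); \draw (.5,1)--(1,0);
\draw (5,0)--(6,2)--(7,0); \draw (6.5,1)--(6,0);
\draw[fill] (1,2) circle (.5ex); \draw[fill] (6,2) circle (.5ex);
\foreach \x/\name in {0/A,1/B,2/C,5/A,6/B,7/C} \node[below] at (\x,0) {$\name$};
\draw[<->] (2.8,1)--(4.2,1);
\end{tikzpicture}
\end{center}
\caption{A nearest neighbor interchange. It may be applied anywhere in a tree.}\label{fig:nni}
\end{figure}

We answer their question under a hypothesis from the theory of graph matching. Fix rational numbers $\lambda>0$ and $0<s<1$, and let $G$ be an Erd\H os--R\'enyi graph $\G(N,\lambda/N)$. Keep each edge with probability $s$, add each non-edge with probability $(1-s)\lambda/(N-\lambda)$, and relabel the vertices uniformly at random. The result $G'$ again has law $\G(N,\lambda/N)$. A test \emph{detects correlation} if it tells $(G,G')$ from a pair of independent graphs with both error probabilities tending to $0$.

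Such a test exists if $\lambda s>1$ \cite{DD}. A polynomial-time test exists if $s^2>\alpha$, where $\alpha\approx0.338$ is Otter's constant \cite{MWXY}. No test exists if $\lambda s<1$ and $s^2<\alpha$ \cite{Feng}. The whole region $\lambda s>1$, $s^2<\alpha$ is believed to be computationally hard. This belief is supported by lower bounds for local tests and for low-degree polynomials \cite{GMS,DDL,Li}. We need hardness at only one point.

\begin{conj}[see \cite{DDL,Feng,Li}]\label{conj}
There are $\lambda$ and $s$ with $\lambda s>1$ for which no randomized polynomial-time algorithm detects correlation.
\end{conj}

Our main result determines the best approximation ratio up to a constant factor. The remaining definitions are in Section~\ref{sec:background}.

\begin{theorem}\label{thm:main}
Assume Conjecture~\ref{conj}. There is an $\varepsilon>0$ such that no randomized polynomial-time algorithm approximates the NNI distance of two trees with $n$ leaves within a factor $\varepsilon\log n$.
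\end{theorem}

The difficulty is already present for typical inputs. Almost all tanglegrams have distance of order $n\log n$, but even a sufficiently large linear lower bound cannot be certified for them. A \emph{$C$-separator} is a randomized polynomial-time algorithm that, for all large $n$, answers ``far'' with probability at most $1/4$ on every pair of trees with $d(T,S)\le Cn$, and with probability at least $3/4$ on a uniformly random tanglegram of size $n$.

\begin{theorem}\label{thm:random}
Assume Conjecture~\ref{conj}. There is a constant $C$ for which no $C$-separator exists.
\end{theorem}

Both theorems come from an unconditional reduction. It applies to every \emph{planted model}, in which part or all of a known sparse graph, with linearly many independent cycles, is hidden in a sparse random graph. Correlated graphs with $\lambda s>1$ are one example.

\begin{theorem}\label{thm:reduction}
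For every planted model there is a constant $C$ with the following property. If a $C$-separator exists, then the model can be detected in randomized polynomial time.
\end{theorem}

Thus a ratio $o(\log n)$ for the NNI distance would eliminate the entire conjectured hard region above. We do not prove that the approximation problem is NP-hard.

The proof has two parts. First, many copies of one permutation can be carried out by interchanges for the price of one copy plus a linear overhead. A known graph is therefore nearly free, and a planted model can be used to make $r$ random-looking permutations out of $k<r$ random ones at linear cost. Second, we iterate this $O(\log\log n)$ times. The overheads form a geometric series, so the total cost stays linear.

\begin{example}
Take $\lambda=10$ and $s=1/2$. The graph $G'$ has about $10N$ half-edges. Listing them once by edge and once by vertex gives a permutation of $10N$ items. To produce it from $G$, we shuffle the $2.5N$ kept edges, the $N$ vertices and the $5N$ new half-edges. These are only $8.5N$ items.
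\end{example}

The theorems also apply in group theory. An element of Thompson's group $V$ is given by a pair of plane binary trees with matched leaves. In the subgroups $F$ and $T$, word length is proportional to the number $n$ of leaves of the reduced pair \cite{BCST}. In $V$, Birget \cite{Bir} showed that it lies between the orders $n$ and $n\log n$, and Burillo and Felipe \cite{BF} recently refined the upper bound.

\begin{theorem}\label{thm:V}
Fix a finite generating set of $V$. If $g\ne1$ has reduced tree pair $(T,S)$ with $n$ leaves, then its word length satisfies
$$|g|=\Theta\big(n+d(T,S)\big).$$
If Conjecture~\ref{conj} holds, then for some $\varepsilon>0$ no randomized polynomial-time algorithm approximates $|g|$ from $(T,S)$ within a factor $\varepsilon\log n$.
\end{theorem}

Several ingredients have antecedents. The trick of merging copies of a permutation and sorting them together is used in \cite{LTZ,DG}. The principle that pseudorandom objects of low complexity make complexity hard to estimate goes back to \cite{RR,KC}. Our use of a spectral gap to amplify weak hardness is in the spirit of \cite{GILVZ}. Other sources are named where they are used.

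Section~\ref{sec:background} fixes notation and collects the rearrangements that have linear cost. In Section~\ref{sec:proof} we prove Theorems~\ref{thm:main}--\ref{thm:reduction}, using three constructions that are supplied in Sections~\ref{sec:random} and~\ref{sec:scheme}. Section~\ref{sec:V} treats Thompson's group, and Section~\ref{sec:remarks} lists variants and open questions.

\section{Background}\label{sec:background}

Logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$. Trees are rooted and binary, with distinctly labeled leaves. The children of a vertex are unordered unless the tree is called \emph{plane}. We write $(A,B)$ for the tree whose root has subtrees $A$ and $B$. An \emph{interchange} replaces a subtree $((A,B),C)$ by $(A,(B,C))$. An algorithm \emph{approximates} a quantity $d$ within a factor $\rho$ if, on every sufficiently large input, it returns a number in $[d,\rho d]$ with probability at least $9/10$. Randomized algorithms may draw uniformly from any range of integers.

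We use three standard facts.
\begin{itemize}
\item[(F1)] Restricting two trees to a subset of their leaves does not increase their distance. Indeed, an interchange restricts to an interchange or to no change.
\item[(F2)] Two trees that have plane drawings with the same order of their $n$ leaves are at distance at most $2n$ \cite{CW}.
\item[(F3)] There is a constant $c_0$ such that at most $2^{c_0(n+m)}$ trees lie within distance $m$ of a given tree with $n$ leaves \cite{STT,LTZ}.
\end{itemize}

There are $(2n-3)!!$ trees on $[n]$, and tanglegrams are the orbits of $\s_n$ on pairs of them. By \cite[Corollary 8]{BKM}, the number of tanglegrams satisfies
\begin{equation}\label{eq:tn}
t_n\sim e^{1/8}\,\frac{((2n-3)!!)^2}{n!}.
\end{equation}
A \emph{random tanglegram} is a uniformly chosen orbit. It is given to an algorithm as a uniformly chosen pair in that orbit.

\begin{lemma}\label{lem:count}
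The probability of any event for a uniform pair of trees on $[n]$ is at most $e^{1/8}+o(1)$ times its probability for a random tanglegram. Moreover, there is a $\delta>0$ such that a random tanglegram has distance more than $\delta n\log n$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
A random tanglegram takes each pair with probability at least $1/(t_nn!)$, so the first statement follows from \eqref{eq:tn}. There are at most $4^n$ shapes for the first tree. By (F3), at most $4^n2^{c_0(n+m)}$ tanglegrams have distance at most $m$. Since $\log t_n\sim n\log n$, we may take $\delta=1/(2c_0)$.
\end{proof}

A \emph{list} is a sequence $L=x_1\cdots x_n$ of distinct items. Its \emph{caterpillar} is $\Cat(L)=(x_1,(x_2,(\cdots,x_n)))$. The \emph{cost} of rearranging $L$ into $L'$ is
$$c(L,L')=d(\Cat(L),\Cat(L')).$$
Cost is symmetric and satisfies the triangle inequality. For $\sigma\in\s_n$, let $L\sigma=x_{\sigma(1)}\cdots x_{\sigma(n)}$ and $c(\sigma)=c(L,L\sigma)$. Then $c(\sigma\tau)\le c(\sigma)+c(\tau)$. A sort by some key is \emph{stable} if items with equal keys keep their relative order.

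\begin{lemma}\label{lem:cost}
Let $L=B_1\cdots B_j$ be a list of length $n$, cut into possibly empty blocks.
\begin{enumerate}
\item[(a)] Deleting the same items from two lists does not increase their cost.
\item[(b)] If $B_i'$ is a rearrangement of $B_i$ for each $i$, then $c(L,B_1'\cdots B_j')\le\sum_ic(B_i,B_i')+O(n)$.
\item[(c)] If $\sigma\in\s_j$, then $c(L,B_{\sigma(1)}\cdots B_{\sigma(j)})\le c(\sigma)+O(n)$.
\item[(d)] A stable sort by a key with $h\ge2$ values costs $O(n\log h)$. So does interleaving $h$ consecutive blocks in any way that keeps the order inside each block. Every rearrangement costs $O(n\log n)$.
\item[(e)] If $L$ lists a rectangular array by rows, then listing it by columns costs $O(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is (F1). For (b) and (c), discard the empty blocks, using (a) in the case of (c). By (F2) we may pass to a caterpillar whose leaves have been replaced by the trees $\Cat(B_i)$. Perform the interchanges inside these trees for (b), or in the outer caterpillar for (c). Then apply (F2) again.

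For the last two parts, note that any two ways to assemble the same five or fewer subtrees are $O(1)$ interchanges apart. Empty subtrees are omitted below. To sort by a key with two values, keep the tree in the form $(D,(P_0,P_1))$. Here $D$ is the caterpillar of unread items, and $P_0,P_1$ are two \emph{piles}. One step removes the first item $x$ from $D$ and replaces the appropriate $P_i$ by $(P_i,x)$. After $n$ steps the tree has a plane drawing in sorted order, and (F2) applies. Radix sort gives the bound for $h$ values. An interleaving is the reverse of a stable sort. This proves (d).

For (e), use one pile for each column. Keep the tree in the form $(D,(P,Q))$, where $P$ and $Q$ are caterpillars whose leaves are piles. One step puts the first item of $D$ on the first pile of $P$ and moves this pile to the front of $Q$. At the end of each row, move the piles back to $P$ one at a time. There are at most $2n$ steps, each taking $O(1)$ interchanges. The final tree has a plane drawing in column order.
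\end{proof}

Write $\Gamma=\s_q$. The cost $c(y)$ of a tuple $y\in\Gamma^j$ is the cost of applying its entries to $j$ consecutive blocks of length $q$. For tuples $y_1,\ldots,y_\ell$, we write $c(y_1,\ldots,y_\ell)$ for the cost of their concatenation. This can be much smaller than $\sum c(y_i)$.

Suppose that a list is cut into at most $jq$ blocks. We \emph{shuffle the blocks with} $x\in\Gamma^j$ as follows. Append empty blocks until there are $jq$, and divide the blocks into $j$ consecutive groups of $q$. Permute the blocks of the $i$th group by the $i$th entry of $x$. Then interleave the $j$ sequences of blocks uniformly at random. If $x$ is uniform, the blocks end in uniformly random order.

\begin{lemma}\label{lem:parallel}
\begin{enumerate}
\item[(a)] If $\sigma\in\s_h$, then applying $\sigma$ to each of $\ell$ consecutive blocks of length $h$ costs $O(h\log h+\ell h)$.
\item[(b)] Let $I_1,\ldots,I_\ell$ be disjoint intervals, from left to right, in a list of length $n$. For fixed $j$, shuffling blocks of each $I_i$ with $x_i\in\Gamma^j$ costs at most $c(x_1,\ldots,x_\ell)+O(n)$ in total.
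\end{enumerate}
\end{lemma}

\begin{proof}
For (a), regard the blocks as rows. List the array by columns, permute the $h$ columns as blocks, and list it by rows again. For (b), bring the intervals to the front by a stable sort with two keys. Permute the blocks in all of them with a single application of Lemma~\ref{lem:cost}(c), and put the intervals back. The interleavings cost $O(n)$ by Lemma~\ref{lem:cost}(b) and (d).
\end{proof}

Finally, a \emph{planted model} specifies for each $N$ a graph $G$ on $[N]$, random or not, and rational probabilities $s_N,p_N$ computable in time polynomial in $N$. Let $H$ be obtained by keeping each edge of $G$ independently with probability $s_N$. Let $\pi\in\s_N$ be uniform, and let $G'$ be the union of $\pi(H)$ and an independent $\G(N,p_N)$. We write $e(H)$ and $\operatorname{comp}(H)$ for the numbers of edges and components. We require positive constants $a,b,\gamma,\Delta$ such that $p_N\sim2b/N$ and, with probability $1-o(1)$,
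\begin{equation}\label{eq:model}
\sum_v\deg_G(v)^2\le\Delta N,\qquad e(H)=(a+o(1))N,\qquad e(H)-N+\operatorname{comp}(H)\ge\gamma N.
\end{equation}
Let $G''$ be a $\G(N,2(a+b)/N)$ independent of $G$. To \emph{detect} the model is to tell $(G,G')$ from $(G,G'')$ with both error probabilities tending to $0$.

\begin{example}
Correlated graphs arise from $G=\G(N,\lambda/N)$, $p_N=(1-s)\lambda/(N-\lambda)$ and $s_N=(s-p_N)/(1-p_N)$. Here $a=\lambda s/2$ and $b=\lambda(1-s)/2$, and Chebyshev's inequality allows $\Delta=(\lambda+1)^2$. If $\lambda s>1$, the giant component of $H=\G(N,\lambda s_N/N)$ has linearly more edges than vertices \cite[Chapter 5]{JLR}. So \eqref{eq:model} holds. Another example is any sequence of $4$-regular graphs $G$, with $s_N=1$ and $p_N=2b/N$.
\end{example}

\section{Proof of the main theorems}\label{sec:proof}

Fix a constant $K$ and positive integers $k_1,k_2,k_3,r$ with
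$$k:=k_1+k_2+k_3<r.$$
A \emph{scheme} of order $q$ with these parameters is a randomized algorithm $R$ running in time polynomial in $q$. Its input is $x=(x^1,x^2,x^3)\in\Gamma^{k_1}\times\Gamma^{k_2}\times\Gamma^{k_3}=\Gamma^k$, and its output lies in $\Gamma^r$. We require that
\begin{equation}\label{eq:scheme}
c(y_1,\ldots,y_\ell)\le\sum_{j=1}^3c(x_1^j,\ldots,x_\ell^j)+Kq(\ell+\log q)
\end{equation}
for every $\ell$, whenever each $y_i$ is a possible output on input $x_i$. The main theorems follow from two propositions.

\begin{prop}\label{prop:scheme}
Every planted model has fixed parameters $k_1,k_2,k_3,r,K$, a square $q=\Theta(N)$, a randomized map $\Phi$ from graphs on $[N]$ to $\Gamma^r$, and a scheme $R_G$ of order $q$ for each $G$, with the following properties. Both $\Phi$ and $(G,x)\mapsto R_G(x)$ run in polynomial time. For uniform $x\in\Gamma^k$ and $y\in\Gamma^r$, and for all functions $g_G\colon\Gamma^r\to[0,1]$,
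$$\E\,g_G(\Phi(G'))\le K\,\E\,g_G(R_G(x))+o(1),\qquad \E\,g_G(\Phi(G''))\le K\,\E\,g_G(y)+o(1).$$
\end{prop}

\begin{prop}\label{prop:descent}
For all parameters $k_1,k_2,k_3,r,K$ there is a constant $C$ such that a $C$-separator yields a randomized polynomial-time algorithm $Z$ with the following property. Given access to a scheme $R$ of square order $q$ with these parameters, $Z$ accepts $R(x)$, for uniform $x\in\Gamma^k$, with probability $1-o(1)$. It accepts a uniform element of $\Gamma^r$ with probability $o(1)$. The error terms tend to $0$ as $q\to\infty$, uniformly in $R$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:random} and \ref{thm:reduction}]
Given a pair of graphs with first member $G$, apply $\Phi$ to the second member and run $Z$ on the result, using the scheme $R_G$. In Proposition~\ref{prop:scheme}, let $g_G$ be the probability that $Z$ rejects in the first inequality and the probability that it accepts in the second. Both errors are $o(1)$. This proves Theorem~\ref{thm:reduction}, and the case of correlated graphs gives Theorem~\ref{thm:random}.

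Now take $C$ from Theorem~\ref{thm:random} and $\delta$ from Lemma~\ref{lem:count}, and let $\varepsilon=\delta/C$. Given an approximation within a factor $\varepsilon\log n$, answer ``far'' when its value exceeds $\delta n\log n$. This is a $C$-separator, so Theorem~\ref{thm:main} follows.
\end{proof}

We prove Proposition~\ref{prop:scheme} in Section~\ref{sec:scheme}. Proposition~\ref{prop:descent} needs two lemmas, which are proved in Section~\ref{sec:random}. The first builds a random pair of trees out of short permutations. The second provides a cheap random walk on $\Gamma$ with a large spectral gap.

\begin{lemma}\label{lem:assemble}
Let $m\le\lfloor q/2\rfloor$ and $n=m\lfloor q/2\rfloor$. There is a randomized polynomial-time map from $(y,y')\in\Gamma^m\times\Gamma^m$ to pairs of trees on $[n]$ whose output always satisfies $d(T,S)\le c(y)+c(y')+O(n)$. For uniform input, its output is within total variation distance $o(1)$ of a uniform pair as $q\to\infty$.
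\end{lemma}

\begin{lemma}\label{lem:mixer}
For square $q$, one can sample in polynomial time a random element of $\Gamma$, called a \emph{mixer}, that always has cost $O(q)$ and has the following property. Let $\xi$ be a $j$-tuple of independent mixers, and let $g\colon\Gamma^j\to[0,1]$. For uniform $x\in\Gamma^j$, the function $\bar g(x)=\E_\xi\,g(x\xi)$ has the same mean as $g$ and has variance $O(q^{-1/4})$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
The symbols $\xi,\xi'$ denote fresh tuples of independent mixers. Implied constants depend only on the parameters. Set
$$\theta=\frac kr,\qquad D=\Big\lceil\frac{\log\log q}{\log(1/\theta)}\Big\rceil,\qquad m=r^D,\qquad \eta=\frac1{100mD},\qquad u=\lceil\eta^{-2}\log^2q\rceil,$$
and $n=m\lfloor q/2\rfloor$. The numbers $m$, $1/\eta$ and $u$ are $(\log q)^{O(1)}$. Since $k\ge3$,
\begin{equation}\label{eq:depth}
3^D\le k^D=m\theta^D\le m/\log q.
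\end{equation}

\emph{The levels.} We define spaces $X_0,\ldots,X_D$. An element of $X_h$ consists of $2\cdot3^h$ tuples over $\Gamma$, called \emph{batches}. At level $0$ there are two batches of length $m$. A batch of length $r\ell$ at level $h<D$ has three children at level $h+1$, of lengths $k_1\ell,k_2\ell,k_3\ell$. All lengths at level $h$ are divisible by $r^{D-h}$, so this is well defined. They add up to $2m\theta^h$. Let $\|y\|$ be the sum of the costs of the batches of $y$.

Cut each batch at level $h<D$ into consecutive $r$-tuples. Associate the $i$th of them with the $i$th $k_j$-tuple in the $j$th child, for $j=1,2,3$. This gives identifications
$$X_h=(\Gamma^r)^{\ell_h},\qquad X_{h+1}=(\Gamma^k)^{\ell_h},\qquad\text{where }\ell_h=2m\theta^h/r\le m.$$
Say that $y\in X_h$ is \emph{derived} from $x\in X_{h+1}$ if every $y_i$ is a possible value of $R(x_i\xi)\xi'$. By Lemma~\ref{lem:cost}(b), multiplying a batch of length $j$ by mixers changes its cost by $O(jq)$. Applying \eqref{eq:scheme} to each batch, we get
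$$\|y\|\le\|x\|+O\big(q(m\theta^h+3^h\log q)\big).$$
By \eqref{eq:depth}, these error terms sum to $O(mq)$ over all $h<D$. Also, every $x\in X_D$ has $\|x\|=O(m\theta^Dq\log q)=O(mq)$. Hence there is a constant $C$, depending only on the parameters, such that
\begin{equation}\label{eq:cheap}
d(T,S)\le Cn
\end{equation}
for every pair obtained from any element of $X_D$ by $D$ derivations followed by the map of Lemma~\ref{lem:assemble}. Assume from now on that a $C$-separator exists.

\emph{A test at each level.} We define randomized algorithms $f_h\colon X_h\to\{0,1\}$. The algorithm $f_0$ applies the map of Lemma~\ref{lem:assemble}, runs the separator, and returns $1$ if the answer is ``far''.

Suppose that $f_h$ is defined and $h<D$. A \emph{prefix} at level $h$ is a sequence $z\in(\Gamma^r)^i$ with $0\le i\le\ell_h$. It is \emph{proper} if $i<\ell_h$. Let $\varphi(z)$ be the probability that $f_h$ returns $1$ on a uniformly random completion of $z$. To \emph{estimate} a probability will mean to average $u$ independent trials. By Hoeffding's inequality, an estimate errs by more than $\eta/2$ with probability at most $2e^{-(\log q)^2/2}$.

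\begin{alg}[The test $f_{h+1}$]\label{alg:test}
~\newline
\emph{\textbf{Input:}} $x=(x_1,\ldots,x_{\ell_h})\in X_{h+1}$.

\noindent\emph{\textbf{Procedure:}} Start with the empty prefix $z$. For $i=1,\ldots,\ell_h$, draw $u$ independent candidates $y=R(x_i\xi)\xi'$, estimate $\varphi(z,y)$ for each, and append to $z$ a candidate with the largest estimate.

\noindent\emph{\textbf{Output:}} $f_h(z)$, computed with fresh randomness.
\end{alg}

This algorithm calls $f_h$ at most $mu^2+1$ times. Since $(mu^2+1)^D=2^{O((\log\log q)^2)}=q^{o(1)}$, all the $f_h$ run in polynomial time.

Let $P_h$ be the probability that $f_h$ returns $1$ on uniform input. By Lemmas~\ref{lem:count} and~\ref{lem:assemble}, $P_0\ge1-e^{1/8}/4-o(1)\ge0.7$ for large $q$. The output of $f_D$ is the answer of a fresh run of the separator on a pair satisfying \eqref{eq:cheap}. Thus $P_D\le1/4$, and for some $h<D$,
\begin{equation}\label{eq:drop}
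P_h-P_{h+1}\ge0.45/D.
\end{equation}

\emph{Revealing prefixes.} For a proper prefix $z$ at any level, let $\psi_z(y)=\E\,\varphi(z,y\xi')$. By Lemma~\ref{lem:mixer} and Chebyshev's inequality, a uniform $y\in\Gamma^r$ satisfies
\begin{equation}\label{eq:null}
\Prob\big(\psi_z(y)<\varphi(z)-2\eta\big)=O(\eta^{-2}q^{-1/4}).
\end{equation}
Call $z$ \emph{revealing} if, for uniform $x\in\Gamma^k$,
\begin{equation}\label{eq:reveal}
\Prob\big(\psi_z(R(x))<\varphi(z)-4\eta\big)\ge1-\eta.
\end{equation}
Take $h$ as in \eqref{eq:drop}. Let $\beta$ be the probability that Algorithm~\ref{alg:test}, on uniform input, passes through a revealing prefix at level $h$. We claim that $\beta\ge1/(3D)$.

Consider step $i$, and condition on a current prefix $z$ that is not revealing. The input $x_i$ has not been read yet, so it is still uniform. A random variable with values in $[0,1]$ and mean at least $t$ is at least $t-\eta$ with probability at least $\eta$. Combining this with the failure of \eqref{eq:reveal}, we see that the function
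$$g(x)=\Prob\big(\varphi(z,R(x)\xi')\ge\varphi(z)-5\eta\big),\qquad x\in\Gamma^k,$$
has mean at least $\eta^2$. By Lemma~\ref{lem:mixer}, $\bar g(x_i)\ge\eta^2/2$ except with probability $O(\eta^{-4}q^{-1/4})$. In that case some candidate $y$ has $\varphi(z,y)\ge\varphi(z)-5\eta$, except with probability at most $e^{-u\eta^2/2}$. If in addition all estimates are within $\eta/2$, the chosen candidate has $\varphi(z,y)\ge\varphi(z)-6\eta$.

So for large $q$, a step from a prefix that is not revealing lowers $\varphi$ by more than $6\eta$ with probability at most $q^{-1/5}$. The initial value of $\varphi$ is $P_h$, and its final value has mean $P_{h+1}$. Therefore
$$P_{h+1}\ge P_h-6\eta m-\beta-mq^{-1/5}.$$
As $6\eta m=0.06/D$, the claim follows from \eqref{eq:drop}.

\emph{The algorithm $Z$.} For every $h<D$, run $f_{h+1}$ on $u$ independent uniform inputs and record the proper prefixes at level $h$ that occur. There are at most $Dum=(\log q)^{O(1)}$ recorded prefixes, and they are independent of the input $y$ of $Z$. For each of them, estimate $\psi_z(y)$ and $\varphi(z)$. Accept if, for some $z$, the second estimate exceeds the first by more than $3\eta$.

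With probability $1-o(1)$ all these estimates are within $\eta/2$. By the claim, with probability $1-o(1)$ some recorded prefix is revealing. Hence $Z$ accepts $R(x)$ with probability $1-o(1)$, by \eqref{eq:reveal}. By \eqref{eq:null} and a union bound, it accepts a uniform $y$ with probability $o(1)$.
\end{proof}

\section{Random generation of tree pairs and mixers}\label{sec:random}

This section gives the algorithms for Lemmas~\ref{lem:assemble} and~\ref{lem:mixer}. The first is one round of the shuffle of Rao and Sandelius \cite{Rao,San}, arranged so that its cost can be controlled.

\begin{alg}[Random generation of a pair of trees]\label{alg:pair}
~\newline
\emph{\textbf{Input:}} $y,y'\in\Gamma^m$, where $m\le w=\lfloor q/2\rfloor$ and $n=mw$.

\noindent\emph{\textbf{Procedure:}} Let $L$ be a uniformly random ordering of $[n]$, cut into $m$ rows of length $w$. Shuffle the items of row $i$ with $y_i$. Independently for each row, cut it into $m$ consecutive cells whose sizes are those obtained by throwing $w$ balls uniformly into $m$ boxes. List the $m\times m$ array of cells by columns. If some column has more than $q$ items, stop and return two equal trees. Otherwise shuffle the items of column $j$ with $y'_j$, and call the resulting list $L'$.

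\noindent\emph{\textbf{Output:}} Two independent uniform plane binary trees, with leaves labeled from left to right by $L$ and by $L'$, and with the plane structure forgotten.
\end{alg}

\begin{proof}[Proof of Lemma~\ref{lem:assemble}]
Listing the cells by columns costs $O(m^2+n)=O(n)$, by Lemma~\ref{lem:cost}(c) and (e). The bound on the distance now follows from Lemma~\ref{lem:parallel}(b) and (F2).

For uniform input, the items choose their columns independently and uniformly. By Chernoff's bound, the algorithm stops early with probability at most $me^{-w/3}=o(1)$. If overfull columns were also shuffled uniformly, then by symmetry $L'$ would be uniform and independent of $L$. Every tree on $[n]$ has exactly $2^{n-1}$ plane drawings, so the two trees would be independent and uniform.
\end{proof}

A mixer has two factors. The first is the three-round construction of Luby and Rackoff \cite{LR}, which nearly randomizes any small set of points. The second is a short random transposition walk.

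\begin{alg}[Random generation of a mixer]\label{alg:mixer}
~\newline
\emph{\textbf{Input:}} A square $q=w^2$.

\noindent\emph{\textbf{Procedure:}} Arrange $[q]$ in a $w\times w$ array. Let $\sigma$ shift each row cyclically, then each column, and then each row again, with all $3w$ shifts independent and uniform. Let $\tau$ be a product of $t=\lceil q^{15/16}\rceil$ independent factors. Each factor is the identity with probability $1/2$ and a uniform transposition otherwise.

\noindent\emph{\textbf{Output:}} $\sigma\tau$.
\end{alg}

\begin{proof}[Proof of Lemma~\ref{lem:mixer}]
A cyclic shift is a stable sort with two keys, so $c(\sigma)=O(q)$ by Lemma~\ref{lem:cost}(b), (d) and (e). The permutation $\tau$ moves at most $2t$ items. We can bring them to the front, rearrange them and put them back, so $c(\tau)=O(q+t\log t)=O(q)$.

Let $\rho$ be the irreducible unitary representation of $\s_q$ indexed by a partition $\mu\ne(q)$. We show that the operator $\E\rho(\sigma\tau)=\E\rho(\sigma)\,\E\rho(\tau)$ has norm $O(q^{-1/8})$. Both factors have norm at most $1$. Let $h=\lceil q^{1/8}\rceil$.

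Suppose first that $\mu_1\ge q-h$. By Young's rule \cite[Section 2.11]{Sag}, $\rho$ occurs in the permutation representation on ordered $h$-tuples of distinct points, orthogonally to the constants. Let $M$ be the transition matrix of $\sigma$ on these tuples, and let $J$ be the uniform transition matrix. Fix a starting tuple. After the first round, its points lie in distinct columns with probability at least $1-\binom h2/w$. If they do, the second round makes their rows independent and uniform. If these rows are distinct, the third round makes their columns independent and uniform.

Thus every tuple with distinct rows is reached with probability at least $(1-\binom h2/w)q^{-h}$. There are at least $(1-\binom h2/w)q^h$ such tuples, and each has uniform probability at least $q^{-h}$. So each row of $M$ is within total variation distance $h^2/w$ of uniform. The absolute row sums of $M-J$ are at most $2h^2/w$. Its absolute column sums are at most $2$, because $M$ is doubly stochastic. By the Schur test,
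$$\|\E\rho(\sigma)\|\le\|M-J\|\le2h/\sqrt w=O(q^{-1/8}).$$

Now suppose that $\mu_1<q-h$. The sum of all transpositions acts in $\rho$ as a scalar, namely the sum of the contents of the boxes of $\mu$; see \cite{DS}. This sum is at most $\sum_i\binom{\mu_i}2\le q(\mu_1-1)/2$. So a uniform transposition acts on average by a scalar between $-1$ and $(\mu_1-1)/(q-1)\le1-h/q$. It follows that
$$\|\E\rho(\tau)\|\le\Big(1-\frac h{2q}\Big)^t\le\exp(-q^{1/16}/2).$$

Every nontrivial irreducible representation of $\Gamma^j$ is a tensor product with at least one nontrivial factor. Decomposing the regular representation, we find that $g\mapsto\bar g$ preserves means and has $L^2$ norm $O(q^{-1/8})$ on functions of mean zero. This gives the variance bound.
\end{proof}

\section{A scheme from a planted graph}\label{sec:scheme}

In this section we prove Proposition~\ref{prop:scheme}. Take a planted model with constants $a,b,\gamma,\Delta$. We may assume that $\gamma$ is rational, and \eqref{eq:model} forces $\gamma\le a$. Put $\epsilon=\gamma/12$ and $q=\lceil\sqrt{\epsilon N}\rceil^2$, and set
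$$k_1=\Big\lfloor\frac a\epsilon\Big\rfloor+1,\qquad k_2=\Big\lfloor\frac{a-\gamma/2}\epsilon\Big\rfloor+1,\qquad k_3=\Big\lfloor\frac{2b}\epsilon\Big\rfloor+1,\qquad r=\Big\lfloor\frac{2(a+b)}\epsilon\Big\rfloor-1.$$
Then $k\le2(a+b)/\epsilon-3<r$.

We define $\Phi$ on multigraphs $F$ on $[N]$, with loops allowed. Each edge consists of two \emph{half-edges}, one at each end. Let $L_1$ list the half-edges edge by edge. The edges come in uniformly random order, and so do the two halves of each edge. Let $L_2$ list the half-edges by increasing endpoint, with ties broken uniformly. Cut the first $rq$ items of $L_1$ into $r$ intervals of length $q$. The $i$th entry of $\Phi(F)$ is the permutation that rearranges the $i$th interval into the order induced by $L_2$. If there are fewer than $rq$ half-edges, let $\Phi(F)$ be the identity of $\Gamma^r$.

The scheme will imitate $\Phi(G')$. To reach the full range $\lambda s>1$, we must avoid shuffling all $N$ vertices. In each component of $H$ with at most $4/\gamma$ vertices choose a \emph{root}, in such a way that isomorphic components become isomorphic as rooted graphs. The \emph{type} of a root is the isomorphism class of its component. There are $O(1)$ types. At most $\gamma N/4$ components have no root. By \eqref{eq:model}, the number $N'$ of vertices that are not roots therefore satisfies
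\begin{equation}\label{eq:nonroots}
N'\le N-\operatorname{comp}(H)+\gamma N/4\le(a-3\gamma/4+o(1))N
\end{equation}
with probability $1-o(1)$.

\begin{alg}[The scheme $R_G$]\label{alg:scheme}
~\newline
\emph{\textbf{Input:}} $(x^1,x^2,x^3)\in\Gamma^{k_1}\times\Gamma^{k_2}\times\Gamma^{k_3}$.

\noindent\emph{\textbf{Procedure:}}
\begin{enumerate}
\item Sample $H$ from $G$. Sample $e'$ from the binomial distribution with parameters $\binom N2-e(H)$ and $p_N$. Throw $2e'$ balls uniformly into $N$ boxes, and let $n_1,\ldots,n_N$ be the counts. Stop and return the identity of $\Gamma^r$ unless
\begin{gather}
e(H)\le k_1q,\qquad N'\le k_2q,\qquad 2e'\le k_3q,\qquad 2(e(H)+e')\ge rq,\label{eq:sizes}\\
\sum_v\deg_G(v)^2\le\Delta N,\qquad\sum_vn_v^2\le(2b+1)^2N.\label{eq:squares}
\end{gather}
\item Fix a list $E$ of the half-edges of $G$, edge by edge, depending only on $G$. Let $L_0$ be the restriction of $E$ to $H$, followed by $2e'$ \emph{new} items. The new items are paired consecutively into $e'$ new edges.
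\item Starting from $L_0$, shuffle the edges of $H$ with $x^1$. Interleave them uniformly with the new edges. Exchange the two halves of each edge with probability $1/2$. Call the result $L_1$.
\item Starting from $L_0$ again, sort the half-edges of $H$ stably by endpoint. This gives $N$ \emph{vertex blocks}, some of which may be empty. Sort these blocks stably into classes: one for the non-roots, and one for the roots of each type. Shuffle the blocks of the non-roots with $x^2$, and interleave the classes of blocks uniformly.
\item Shuffle the new items with $x^3$, and cut them into consecutive blocks of sizes $n_1,\ldots,n_N$. For each $v$, place the $v$th new block after the $v$th vertex block in the current order, and permute their union uniformly. Call the result $L_2$.
\end{enumerate}

\noindent\emph{\textbf{Output:}} The element of $\Gamma^r$ read from $L_1$ and $L_2$ as in the definition of $\Phi$.
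\end{alg}

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
The running times are clearly polynomial. We first verify \eqref{eq:scheme} for $\ell$ runs. The identity outputs of runs that stop in Step 1 can be set aside at cost $O(\ell q)$. Removing the inputs of these runs does not increase the right side, by Lemma~\ref{lem:cost}(a). So assume that no run stops. Concatenate the $\ell$ lists $L_0$, each of length $O(q)$, and carry out each operation in all runs at once.

By Lemma~\ref{lem:parallel}(b), the shuffles with $x^1$, $x^2$ and $x^3$ cost at most
$$\sum_{j=1}^3c(x_1^j,\ldots,x_\ell^j)+O(\ell q).$$
In every run, the first sort in Step 4 is a restriction of the same rearrangement, namely the stable sort of $E$ by endpoint. The list $E$ has length $O(q)$ by \eqref{eq:squares}. We set the new items aside, apply Lemmas~\ref{lem:parallel}(a) and~\ref{lem:cost}(a), and put the new items back. So these sorts cost $O(q\log q+\ell q)$ in total.

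The permutations of the unions in Step 5 cost $O(q)$ per run, by Lemma~\ref{lem:cost}(b), (d) and \eqref{eq:squares}. Every other operation is a stable sort with $O(1)$ keys, an interleaving of $O(1)$ lists, or an exchange of disjoint adjacent pairs. These also cost $O(q)$ per run.

The triangle inequality now bounds the cost from the concatenation of the lists $L_1$ to the concatenation of the lists $L_2$. To get the outputs, restrict each run to the first $rq$ items of its $L_1$, and sort the restricted $L_2$ stably by the $r$ intervals. This adds $O(\ell q)$, and \eqref{eq:scheme} follows for a suitable $K$.

We turn to the distributions. A \emph{random edge} is one whose two endpoints are independent and uniform in $[N]$. If $O(N)$ independent random edges are added to a simple graph with $O(N)$ edges, each creates a loop or a multiple edge with conditional probability $O(1/N)$. So the result is simple with probability at least some constant $\kappa>0$. Given that it is simple, the added edges form a uniform set of non-edges.

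Let $F$ consist of $e$ independent random edges, where $rq\le2e=O(N)$. The endpoints along $L_1$ are independent and uniform. Hence $L_2$ is a uniform rearrangement of $L_1$, and $\Phi(F)$ is uniform on $\Gamma^r$. Conditioned on being simple, $F$ has the law of $G''$ given $e(G'')=e$. Since $rq\le2e(G'')\le4(a+b)N$ with probability $1-o(1)$, we obtain
$$\E\,g_G(\Phi(G''))\le\kappa^{-1}\E\,g_G(y)+o(1).$$

Finally, run Algorithm~\ref{alg:scheme} on uniform input. By \eqref{eq:model}, \eqref{eq:nonroots} and Chebyshev's inequality, conditions \eqref{eq:sizes} and \eqref{eq:squares} hold with probability $1-o(1)$. Omitting the check \eqref{eq:squares} therefore changes the joint law of $G$ and the output by $o(1)$ in total variation. We omit it, and we condition on $G$, $H$ and $e'$ satisfying \eqref{eq:sizes}.

Let $\pi(v)$ be the position of the block of $v$ after Step 4. Then $\pi$ is uniform among the permutations that keep the roots of each type in their original order. Fix root-preserving identifications of all components of each type with one model component, and let $W$ be the resulting group of automorphisms of $H$ that permute components of equal type. Every coset $\pi W$ in $\s_N$ contains exactly one permutation that keeps the roots of each type in order. Thus $\pi(H)$ has the same law as it has for uniform $\pi$.

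Give endpoint $v$ to all items of the $v$th union in Step 5. The new items receive independent uniform endpoints, so this defines a multigraph $F$ consisting of $\pi(H)$ and $e'$ independent random edges. Step 3 is independent of Steps 4 and 5, and the new edges are exchangeable. So the sequence of endpoints along $L_1$ has the law prescribed in the definition of $\Phi(F)$. Step 5 breaks ties uniformly. Hence the output has the law of $\Phi(F)$.

Given $\pi(H)$, the multigraph $F$ is simple with a probability that depends only on $N$, $e(H)$ and $e'$, and is at least $\kappa$. Conditioned on being simple, it has the law of $G'$ given $G$, $H$ and $e(G')=e(H)+e'$. Averaging, we get
$$\E\,g_G(\Phi(G'))\le\kappa^{-1}\E\,g_G(R_G(x))+o(1).$$
It remains to increase $K$ so that $K\ge1/\kappa$.
\end{proof}

\section{Word length in Thompson's group $V$}\label{sec:V}

A pair $(T,S)$ of plane trees with the same leaf labels represents an element of $V$. Replacing a leaf by the same plane tree in both $T$ and $S$ does not change the element, and the product of $(T,S)$ and $(S,U)$ is $(T,U)$. Each element has a unique \emph{reduced} pair, which is found by undoing such replacements \cite{CFP}.

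A generator changes a tree only near its root, whereas an interchange may act anywhere. We therefore let the root travel. In an unrooted binary tree, an interchange at an inner edge exchanges two subtrees attached at opposite ends of that edge. The next lemma is close in spirit to the canonical derivations of Sleator, Tarjan and Thurston \cite{STT}.

\begin{lemma}\label{lem:walk}
Suppose that $m$ interchanges turn one unrooted binary tree with $n$ leaves into another. Then the same can be done by a marker in $O(n+m)$ steps. Each step moves the marker to an adjacent edge or performs an interchange at the marked edge.
\end{lemma}

\begin{proof}
Regard an interchange as destroying its edge and creating a new one, while all other edges keep their identity. The \emph{stamp} of an edge is the time at which the given sequence destroys it, or $\infty$ if it survives. Suppose that an edge $e$ has a smaller stamp than its four neighbors. Then no earlier remaining interchange involves an endpoint of $e$, since the first one to do so would destroy one of those neighbors. So the interchange at $e$ commutes with all earlier ones and may be done at once.

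Call a vertex \emph{settled} if all its edges have stamp $\infty$. A settled vertex is never changed again. Explore the tree depth first from a leaf, settling each vertex on arrival as follows. Let $e_0$ be the edge by which we arrive from a settled vertex. We maintain a path $e_0,e_1,\ldots,e_j$, with the marker on $e_j$, such that each $e_i$ with $i\ge1$ has the smallest stamp at its near end.

If some edge at the far end of $e_j$ has a smaller stamp than $e_j$, append the one with the smallest stamp. If there is none and $j\ge1$, then $e_j$ has a smaller stamp than all four neighbors. Perform its interchange and remove it from the path. The near ends of the remaining edges of the path are unaffected. If there is none and $j=0$, the far end of $e_0$ is settled, and the exploration continues.

Each appended edge is later removed by one of the $m$ interchanges, so these operations take $O(m)$ steps. The exploration itself takes $O(n)$ steps. At the end every vertex is settled, so no interchange remains.
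\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
Changing the generating set changes word length by a bounded factor. So we may assume that it contains every element represented by a pair with at most four leaves. We show that for any pair $(T,S)$ with $n\ge3$ leaves representing $g$, reduced or not,
\begin{equation}\label{eq:V}
d(T,S)=O(|g|)\qquad\text{and}\qquad|g|=O(n+d(T,S)).
\end{equation}

Take a shortest word for $g$. If $T_0$ is a sufficiently deep expansion of $T$, there are plane trees $T_1,\ldots,T_{|g|}$ such that $(T_{i-1},T_i)$ represents the $i$th letter. Consecutive trees are two assemblies of the same $O(1)$ subtrees, so $d(T_0,T_{|g|})=O(|g|)$. Keep one leaf of $T_0$ below each leaf of $T$. This restricts $(T_0,T_{|g|})$ to $(T,S)$, and (F1) gives the first bound.

For the second, suppress the root and mark the edge on which it lay. A plane tree becomes an unrooted tree with a cyclic order at each inner vertex and a marked, oriented edge. Each of the following is done by one generator:
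\begin{itemize}
\item moving the marker to an adjacent edge while keeping all cyclic orders, as in $((A,B),C)\mapsto(A,(B,C))$;
\item an interchange at the marked edge, as in $((A,B),(C,D))\mapsto((A,C),(B,D))$;
\item reversing the cyclic order at an end of the marked edge, or reversing the orientation of that edge.
\end{itemize}
A rooted interchange induces at most one interchange of the unrooted tree. By Lemma~\ref{lem:walk}, $O(n+d(T,S))$ generators produce the unrooted tree of $S$. Another $O(n)$ generators tour this tree, correct the cyclic orders, and put the marker in its final position. This proves \eqref{eq:V}.

For a reduced pair and $g\ne1$ we also have $n=O(|g|)$ \cite{Bir}. Only one nontrivial element has $n<3$, so the first assertion follows.

For the second assertion, let $C$ be as in Theorem~\ref{thm:random}. Given two trees, draw them in the plane in any way and reduce the pair. By \eqref{eq:V} and Lemma~\ref{lem:count}, the resulting element has length $O(n)$ if $d(T,S)\le Cn$. For a random tanglegram it has length $\Omega(n\log n)$ with probability $1-o(1)$. For small $\varepsilon$, an approximation of $|g|$ within a factor $\varepsilon\log n$ would therefore give a $C$-separator.
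\end{proof}

\section{Final remarks}\label{sec:remarks}

\subsection*{Variants of the distance}

Attaching an extra leaf at the root identifies rooted trees on $n$ leaves with unrooted trees on $n+1$ leaves, and it preserves the NNI distance. So Theorem~\ref{thm:main} holds for unrooted trees. It also holds for the linear-cost subtree-transfer distance between unweighted trees, which equals the NNI distance \cite{DG2}. The weighted NNI distance includes the unweighted one as a special case. Under Conjecture~\ref{conj}, its $O(\log n)$ approximation \cite{DG} is therefore optimal as well.

\subsection*{Running time}

On graphs with $N$ vertices, the detection algorithm calls the separator $N^{o(1)}$ times, on trees with $N(\log N)^{O(1)}$ leaves. So stronger hypotheses transfer with little loss. If some planted model cannot be detected in time $2^{N^c}$, then the conclusion of Theorem~\ref{thm:main} extends to algorithms running in time $2^{n^{c'}}$, for every $c'<c$.

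\subsection*{The hypothesis}

Proposition~\ref{prop:descent} does not mention graphs. Any efficiently computable family of schemes with fixed parameters, whose output cannot be told from uniform in polynomial time with vanishing error, could replace Conjecture~\ref{conj}.

\begin{question}
Does the conclusion of Theorem~\ref{thm:main} follow from the existence of one-way functions, or from $\mathrm{NP}\not\subseteq\mathrm{BPP}$?
\end{question}

\subsection*{Explicit tanglegrams}

The only superlinear lower bound used here comes from counting. Under Conjecture~\ref{conj}, Theorem~\ref{thm:random} shows that no efficiently testable property of most tanglegrams can force superlinear distance. It leaves open arguments that use special structure.

\begin{question}
Is there a deterministic polynomial-time construction of tanglegrams of size $n$ with $d(T,S)/n\to\infty$?
\end{question}

\end{document}
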